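# Dense Time, Collusion, and the Computability of Attack Probabilities for Distance-Bounding Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** The security of a distance-bounding protocol is measured by the largest probability with which intruders can make the verifier accept. Kanovich, Ban Kirigin, Nigam, Scedrov and Talcott calculated the probability of one timing attack by hand, and left open whether such an analysis can be automated. We answer this question for protocols with a bounded number of steps, dense time and continuous random delays, against adaptive colluding intruders who are limited only by the speed of signals. With relative time constraints, the optimal attack probability is computable to any precision. Approximating it is PSPACE-complete for one intruder and NEXP-complete for two or more, while comparing it exactly with a rational number is undecidable. If honest agents can also reproduce a measured duration exactly, then no algorithm separates protocols broken with probability 1 from protocols broken with probability at most $\varepsilon$. This holds for two classical intruders and a constant number of rounds. Adding noise to the reproduced durations restores computability.

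## 1. Introduction

A distance-bounding protocol [10] lets a verifier $V$ conclude that a prover $P$ is nearby because $P$ answers quickly:

$$
\begin{array}{ll}
V\longrightarrow P: \text{challenge} & \text{at time } t_0\\
P\longrightarrow V: \text{response} & \text{at time } t_1
\end{array}
$$

The verifier accepts if the response is right and $t_1-t_0$ is small. Challenges can be guessed and clocks are imprecise, so some attack usually succeeds with positive probability. A designer needs to know how large this probability can be.

Kanovich et al. [15] introduced a multiset rewriting model with dense time for such protocols. They proved that reachability in balanced systems with facts of bounded size is PSPACE-complete, as it is in discrete time. They also identified the *attack in-between-ticks*, and calculated its probability for one round with a fixed round trip time. They doubted that the probabilistic analysis could be automated as the symbolic one had been, and left this as future work.

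The main obstacle is the optimization over intruders. An intruder observes real times and chooses real times, so his strategy is a function on a continuum. Colluding intruders at different places have heard different things, so their best joint strategy cannot be found by backward induction. We prove the following.

1. **The analysis can be automated.** For the relative time constraints of [15], the optimal attack probability is computable to any precision. The gap problem is PSPACE-complete if the intruders transmit from one place, and NEXP-complete otherwise (Theorem 6.1).
2. **It cannot be made exact.** Whether this probability exceeds a given rational is undecidable, already for one round and two intruders (Theorem 6.3).
3. **It does not survive exact addition of durations.** If an honest agent can wait for exactly as long as an earlier interval lasted, it is undecidable whether the probability is $1$ or at most $\varepsilon$ (Theorem 6.4). If each such wait carries fresh noise, the probability is again computable (Corollary 6.2).

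The first result rests on a discretization theorem with an explicit error bound. For the third, we observe that two distant stations can force the intruders to answer according to a homomorphism $x\mapsto cx$ of the unit circle. Such a strategy holds an arbitrarily large integer $c$, and the verifier can check arithmetic on these integers without learning them.

Our protocols have a bounded number of steps and a deadline. Their messages are bits, and the intruders are computationally unbounded. We do not treat the unbounded runs allowed in the reachability theorem of [15].

Section 2 gives examples and Section 3 defines the model. Section 4 proves the discretization theorem. Section 5 relates protocols to two-player games. Section 6 contains the complexity results, and Section 7 discusses related and future work.

## 2. Motivating Examples

### 2.1. The Attack In-Between-Ticks with an Active Prover

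In [15] the verifier sends a challenge at time $1+X$ and records the sending at time $2+Y$. It records the response $Z$ time units after the first tick that follows its arrival. The delays $X,Y,Z$ are independent and uniform on $[0,\frac12]$. A response that exceeds the integer time bound by at most half a tick is then accepted with probability $\frac12$.

A dishonest prover has more options. He may guess the challenge and answer early, or wait and rely on the measurement error. Over several rounds he may base this choice on the exact times of earlier challenges, and he may have accomplices. A security bound must cover all these behaviours.

### 2.2. An Attack That Exists Only in Discrete Time

Discrete time can miss attacks [15]. Once delays are random, it can also create them. Let the verifier pick a secret uniform offset $\varphi\in(0,1)$. In each of $m$ rounds the intruder sends a signal, and is told whether the fractional part of its time was below $\varphi$. He wins if the time of a last signal has fractional part exactly $\varphi$.

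In dense time he wins with probability $0$, because his last choice takes at most $2^m$ values. If $\varphi$ is restricted to at most $2^m$ grid points, binary search wins with probability $1$. So a faithful grid may have to be much finer than the constants of the protocol suggest.

### 2.3. Two Stations

Suppose that two distant stations issue challenges simultaneously and require prompt answers. An intruder near one station must answer before he hears the other challenge. Each challenge and each answer carries a real number, namely the fractional part of its time.

If the stations can add durations, they can ask the first intruder for three values $f(y),f(z),f(y+z)$, and the second for one of them. They check that the answers agree and that $f(y)+f(z)=f(y+z)$ modulo 1. Every map $f(x)=cx$ with $c\in\mathbb Z$ passes. We will see that every strategy passing with high probability determines such an integer.

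## 3. A Rewriting Framework with Dense Time and Random Delays

### 3.1. Rules and Constraints

As in [15], a configuration consists of timestamped facts $F@T_F$. Since our protocols are bounded, we give each event its own fact, which is created at most once and is never removed.

**Definition 3.1.** A *protocol* consists of:

- finitely many *places*, with a pseudometric $d$ whose values are natural numbers;
- finitely many *facts*, among them $\mathit{Start}$ and $\mathit{Attack}$;
- finitely many *coins* and *rules*, and a *deadline* $H\in\mathbb N$.

Every fact other than $\mathit{Start}$ has a place, and is an *input*, a *broadcast* or an *internal* fact. We apply $d$ to facts through their places.

A *time constraint* has the form $T_F>T_G+D$ or $T_F=T_G+D$ with $D\in\mathbb Z$. It is false if $F$ or $G$ is absent. A *guard* is a Boolean circuit whose inputs are coins, time constraints and statements "$F$ is present". A rule with guard $\mathcal C$ has one of the forms

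$$
\begin{array}{ll}
F@T \mid \mathcal C\ \longrightarrow\ G@(T+D) & (\textit{fixed},\ D\ge1),\\
F@T \mid \mathcal C\ \longrightarrow\ G@(T+D+U) & (\textit{jittered},\ D\ge0).
\end{array}
$$

Here $D$ is an integer, $F$ is the *trigger*, and $G$ is a broadcast or an internal fact. Unless $F=\mathit{Start}$, we require $D\ge d(F,G)$. Once $F$ is created, the rule is *due* at the time shown on its right.

Coins are fair bits. Each jittered rule has its own *jitter* $U$, uniform on $(0,1]$. All coins and jitters are independent.

The *size* $n$ of a protocol is the length of its description, with numbers in binary. Thus there are at most $n$ facts, coins and rules, and $H\le2^n$.

We also consider one extension, which is excluded unless it is mentioned.

**Definition 3.2.** An *exact replay rule* is a fixed rule whose delay is increased by a measured duration:

$$F@T\mid\mathcal C\ \longrightarrow\ G@\big(T+D+(T_{F_1}-T_{F_2})\big).$$

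It has a range $L\in\mathbb N$, and applies only if $F_1,F_2$ are present at time $T$ with $0\le T_{F_1}-T_{F_2}<L$. A *noisy replay rule* also adds its own jitter $U$.

### 3.2. Intruders and the Attack Probability

Inputs are created by the intruders. A broadcast $B$ *arrives* at place $p$ at time $T_B+d(B,p)$. The *view* $V_p(t)$ is the set of timestamped broadcasts that have arrived at $p$ by time $t$.

**Definition 3.3.** A *strategy* $\sigma$ assigns to each input $I$ a Borel function $\sigma_I$ from views to $[0,\infty]$. We call $\sigma_I(V)$ a *plan*. It is the time at which $I$ will be created if nothing more is heard.

Given $\sigma$, the coins and the jitters, the *run* begins with $\mathit{Start}@0$. At each time $t<H$, two things happen in order.

1. Each rule due at $t$ creates its conclusion, provided that the conclusion is absent and the guard holds for the facts with timestamps below $t$.
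2. Each absent input $I$, at place $p$, is created if $\sigma_I(V_p(t))\le t$.

The *success* of $\sigma$ is the probability that $\mathit{Attack}$ is created. The *attack probability* $\mathrm{val}(\mathcal P)$ of a protocol $\mathcal P$ is the supremum of the success over all strategies.

All rule delays are positive, and each place has at most $n+1$ successive views. Hence the run is well defined and is a Borel function of the coins and jitters. An input is created either at the time planned for the current view or at the arrival of a broadcast.

**Remark 3.4.** This definition already accounts for collusion. By the triangle inequality, $V_q(t)\subseteq V_p(t+d(q,p))$. So anything that an intruder at $q$ could tell an intruder at $p$ can be recomputed at $p$ by the time it would arrive. Additional listeners and relays therefore do not help. Shared randomness does not help either, by averaging.

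Keys and challenges are coins, and a message bit is the presence or absence of a fact. Clock ticks are created from $\mathit{Start}$ by fixed rules. For example, with half a tick as the unit, the recording of the response in Section 2.1 is given by the rules

$$\mathit{Tick}_j@T\mid T_{\mathit{Tick}_j}>T_{\mathit{Response}}\ \longrightarrow\ \mathit{Stop}@(T+U).$$

We allow guards to read distant facts, which makes the upper bounds more general. The protocols in our lower bounds read only facts from which a signal has had time to arrive.

### 3.3. Phases and Distortions

Give each jittered rule $r$ a *phase* $\varphi_r\in[0,1)$, and let it be due at the first time after $T_F+D$ whose fractional part is $\varphi_r$.

Independent uniform phases give the same distribution of runs as independent uniform jitters. Indeed, the run up to the creation of the trigger does not depend on $\varphi_r$. Conditionally on that part of the run, $\varphi_r-T_F$ modulo 1 is uniform. From now on we describe jitters by phases.

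A *distortion* is an increasing bijection $g:\mathbb R\to\mathbb R$ with $g(0)=0$ and $g(t+1)=g(t)+1$. We put $g(\infty)=\infty$. A distortion acts on phases, views and runs. It acts on strategies by $\sigma^g_I(V)=g(\sigma_I(g^{-1}V))$.

**Lemma 3.5.** *Fix the coins. If $\rho$ is the run of $\sigma$ with phases $\varphi$, then $g(\rho)$ is the run of $\sigma^g$ with phases $g(\varphi)$.*

*Proof.* Due times, guards, arrivals, the deadline and the creation of inputs are defined from the phases and plans using only $0$, the order of the reals and addition of integers. The map $g$ preserves all three. ∎

This is the invariance behind clock regions [3] and circle-configurations [15]. Distortions do not preserve probabilities, so it does not by itself give a finite model.

## 4. Finite Circles

Fix a protocol $\mathcal P$ of size $n$ and an integer $N\ge2n$. In the *$N$-point model* the phases are drawn uniformly, without replacement, from

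$$\Gamma_N=\{1/N,\dots,(N-1)/N\}.$$

The intruders still act at arbitrary real times. Let $v_N$ be the supremum of their success in this model. This section proves the following.

**Theorem 4.1.** $\ \mathrm{val}(\mathcal P)\le v_N\le\mathrm{val}(\mathcal P)+2^{6n^2}/N$.

### 4.1. From Dense Time to a Finite Circle

**Lemma 4.2.** $\mathrm{val}(\mathcal P)\le v_N$.

*Proof.* Draw $N-1$ independent uniform points of $(0,1)$, and then draw the phases from these points without replacement. The resulting phases are independent and uniform.

Fix a strategy $\sigma$. By averaging, there is a set $R$ of $N-1$ distinct points such that the success of $\sigma$ given $R$ is at least its overall success. Choose a distortion $g$ with $g(R)=\Gamma_N$. By Lemma 3.5, $\sigma^g$ achieves this conditional success in the $N$-point model. ∎

Put $K=n(n+1)2^nN^n$ and $M=N(K+1)$. A *table* is a strategy whose finite plans are multiples of $1/M$ below $H$, and whose plans are infinite on every view containing a timestamp not of that form. There are finitely many tables, each of size $2^{\mathrm{poly}(n,\log N)}$.

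**Lemma 4.3.** *The value $v_N$ is attained by a table.*

*Proof.* Fix a strategy $\sigma$. There are at most $2^nN^n$ outcomes of the coins and phases, and each run involves at most $n(n+1)$ plans. So at most $K$ plans occur in all.

Between consecutive multiples of $1/N$ there are $K$ multiples of $1/M$. Hence some distortion $g$ fixes all multiples of $1/N$ and sends all these finite plans to multiples of $1/M$. By Lemma 3.5, $\sigma^g$ has the same success as $\sigma$.

All timestamps in the runs of $\sigma^g$ are multiples of $1/M$. Replace by $\infty$ all plans that are at least $H$, and all plans at views that never occur. This changes no run and gives a table. ∎

### 4.2. What an Intruder Can Know

The converse must exclude attacks like the one in Section 2.2, where an intruder locates a phase that he has not observed. We first describe where observed times come from.

**Lemma 4.4.** *Let $V$ be a view occurring at $p$ in a run, and let $B$ be a broadcast in $V$. Then the fractional part of $T_B$ is one of the following:*

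1. *zero;*
2. *a phase;*
3. *the fractional part of a plan $\sigma_I(V')$, where $V'\subseteq V$ occurs in the run at the place of $I$. Moreover, every broadcast in $V'$ has a smaller timestamp than $B$ and arrives at $p$ no later than $B$.*

*Proof.* We use induction on the order of timestamps. Follow triggers backwards from $B$ through fixed rules, which preserve fractional parts. If we reach $\mathit{Start}$, or a fact created by a jittered rule, we are in case 1 or 2.

Otherwise we reach an input $I$, created at some place $q$ and time $t$. Then $T_B>t$ and $T_B\ge t+d(q,B)$. Put $V'=V_q(t)$. Every $B'$ in $V'$ satisfies $T_{B'}\le t<T_B$, and

$$T_{B'}+d(B',p)\le t+d(q,p)\le T_B+d(B,p).$$

In particular $V'\subseteq V$. If $t=\sigma_I(V')$, we are in case 3. If not, $t$ is the arrival time at $q$ of some $B'$ in $V'$. Then $T_B$ and $T_{B'}$ have the same fractional part, and the induction hypothesis for $B'$ gives the claim. ∎

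Divide the unit circle into the *cells* $[(i-\frac12)/N,(i+\frac12)/N)$ modulo 1, with *centres* $i/N$. A time lies in a cell if its fractional part does. A phase *appears* in a view if it is the fractional part of one of its timestamps.

A run of the $N$-point model is *lucky* if, for some input $I$ and some view $V$ occurring at its place, the plan $\sigma_I(V)$ lies in the cell of a phase that does not appear in $V$.

**Lemma 4.5.** *For every strategy, the probability of a lucky run is at most $\beta=n^22^{4n^2}/(N-n)$.*

*Proof.* Fix an input $I$ and a jittered rule $r$, with phase $\psi_r$. Consider an occurring view $V$ in which $\psi_r$ does not appear. Describe $V$ by recording, for each broadcast, either that it is absent, or the integer part of its timestamp and its origin according to Lemma 4.4. An origin is recorded as zero, as the name of a rule other than $r$, or as the name of an input together with the names of the broadcasts in $V'$.

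There are at most $1+2^n(1+n+n2^n)\le2^{4n}$ choices per broadcast, and hence at most $2^{4n^2}$ descriptions.

An origin of the third kind refers only to broadcasts of $V$ with smaller timestamps. So $V$, and with it $\sigma_I(V)$, can be reconstructed recursively from the description and the phases other than $\psi_r$.

Given those phases, $\psi_r$ is uniform on at least $N-n$ centres. For each fixed description, it therefore shares a cell with the reconstructed plan with probability at most $1/(N-n)$. A union bound over descriptions, $I$ and $r$ finishes the proof. ∎

**Lemma 4.6.** *In a run that is not lucky, let a view $V$ occurring at $p$ contain a timestamp in the cell of a phase $\psi_r$. Among the broadcasts of $V$ in that cell, those that arrive first at $p$ have fractional part $\psi_r$.*

*Proof.* Broadcasts that arrive together have equal fractional parts, since distances are integers. Among the first to arrive, take $B$ with the smallest timestamp, and apply Lemma 4.4.

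Case 1 is impossible, because the cell does not contain $0$. In case 3, the plan $\sigma_I(V')$ lies in the cell of $\psi_r$. The run is not lucky, so $\psi_r$ appears in $V'$. This gives a broadcast of $V$ in the same cell that arrives no later than $B$ and has a smaller timestamp, a contradiction. So case 2 holds, and $\psi_r$ is the only phase in the cell. ∎

### 4.3. From a Finite Circle to Dense Time

*Proof of Theorem 4.1.* The first inequality is Lemma 4.2. For the second, let $\sigma$ be a table attaining $v_N$. All timestamps in its runs in the $N$-point model are rational. We build a strategy $\tau$ for uniform phases.

Let $S$ be a set of irrational points of the circle, with at most one in each cell and none in the cell of $0$. Let $g_S$ be the following distortion. On a cell containing a point of $S$, it fixes the endpoints, sends the centre to that point, and is linear in between. On all other cells it is the identity.

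Given a view $W$ at $p$, define $S(W)$ as follows. In each cell that contains an irrational timestamp of $W$, other than the cell of $0$, take the fractional part of the first such timestamp to arrive at $p$. For each input $I$ at $p$, put

$$\tau_I(W)=g_{S(W)}\Big(\sigma_I\big(g_{S(W)}^{-1}W\big)\Big).$$

This is a Borel strategy.

Now draw independent uniform phases $\varphi_r$. With probability at least $1-n^2/N$, they are irrational and lie in distinct cells other than the cell of $0$. Condition on this event. The centres $\psi_r$ of their cells are then distributed as the phases of the $N$-point model. Let $g=g_S$ for the set $S$ of all the $\varphi_r$, and let $\rho$ be the run of $\sigma$ with phases $\psi$.

Suppose that $\rho$ is not lucky, and let $V$ occur in $\rho$ at the place of an input $I$. In cells without a phase, the timestamps of $gV$ are rational. If $V$ meets the cell of $\psi_r$, then by Lemma 4.6 the first timestamp of $gV$ to arrive in that cell has fractional part $\varphi_r$. Consequently

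$$S(gV)=\{\varphi_r:\psi_r\text{ appears in }V\},$$

and $g_{S(gV)}$ agrees with $g$ on all timestamps of $V$. It also agrees with $g$ at $\sigma_I(V)$, because $\rho$ is not lucky. Therefore

$$\tau_I(gV)=g(\sigma_I(V))=\sigma^g_I(gV).$$

By Lemma 3.5, $g(\rho)$ is the run of $\sigma^g$ with phases $\varphi$. The strategies $\tau$ and $\sigma^g$ agree on every view of this run, so it is also the run of $\tau$. It creates $\mathit{Attack}$ exactly when $\rho$ does.

By Lemma 4.5, the success of $\tau$ is at least $v_N-\beta-n^2/N$. Since $N\ge2n$, we have $\beta+n^2/N\le4n^22^{4n^2}/N\le2^{6n^2}/N$. ∎

## 5. Two-Station Protocols as Games

Write $\mathbb T=\mathbb R/\mathbb Z$, identified with $[0,1)$, and call its elements *points*.

**Definition 5.1.** A *game* is given by a straight-line program over bits and points, called the *referee*. Each instruction does one of the following:

- toss a fair coin, or draw a uniform point;
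- apply a Boolean operation, compare two points by $<$ or $=$, or select one of two points according to a bit;
- play a *round*, by sending a tuple of bits and points to each of two players and receiving such a tuple from each.

In an *additive game* the referee may also add two points modulo 1. The last bit computed is the verdict.

A player's answer is a Borel function of his current question and of the questions to both players in all earlier rounds. The *value* of the game is the supremum of the probability of acceptance.

Thus the players are separated only during a round, and share everything between rounds.

**Lemma 5.2.** *A game can be translated in polynomial time into a protocol with two places whose attack probability is the value of the game. If only one player answers, all inputs are at one place. An additive game can be translated in the same way using exact replay rules.*

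*Proof.* Take places $p_1,p_2$ at distance 2. Instruction number $j\ge1$ is executed in the interval $[s,s+8)$, where $s=8j$. Results are kept as internal facts at $p_1$. A bit is the presence of a fact. A point $x$ is a fact with timestamp $a+x$, for an integer $a$ fixed by the construction. A fixed rule copies a point to a later unit interval.

Coins, Boolean operations and comparisons are implemented by guards. A jittered rule triggered by $\mathit{Start}$ draws a point. Two copying rules with complementary guards implement selection.

To add $x$ and $y$, first copy $x$ to time $s+x$. The point $y$ is stored at some time $b+y$. Replaying the duration between this fact and a fact created at time $b$ gives a fact at time $s+1+x+y$. Delay it by 2 if $x+y<1$, and by 1 otherwise. The result has timestamp $s+3+(x+y\bmod1)$.

In a round, the question to player $i$ is broadcast from $p_i$. A bit equal to 1 is broadcast at time $s+2$, and a point $x$ at time $s+2+x$. Each component of the answer has an input at $p_i$. An answer bit is 1 if its input is created in the window $[s+3,s+4)$. An answer point is the fractional part of the time of its input, and is *valid* if that time is in the window. Answers are copied to $p_1$ by time $s+6$.

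After the last instruction, $\mathit{Attack}$ is created if the verdict is 1 and all answer points were valid. The deadline is later than this.

Consider a run with valid answers. Throughout an answer window, the view at $p_i$ consists of the current question to player $i$ and all questions of earlier rounds, since the other current question arrives no earlier than $s+4$. This view also determines all previous views at $p_i$. So a protocol strategy defines a game strategy that does at least as well, after invalid answers are replaced by arbitrary ones. Conversely, a game strategy is implemented by planning the corresponding times in the window. ∎

The next lemma is the linearity test of Blum, Luby and Rubinfeld [8], with its usual majority proof, applied to the circle.

**Lemma 5.3.** *Let $f:\mathbb T\to\mathbb T^m$ be Borel, with $\Pr_{y,z}[f(y)+f(z)\ne f(y+z)]\le\delta<\frac16$. Then there are integers $c_1,\dots,c_m$ such that, for every $u\in\mathbb T$,*

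$$\Pr_z\big[f(z+u)-f(z)=(c_1u,\dots,c_mu)\big]\ge1-2\delta.$$

*Proof.* Put $\Delta_u(z)=f(z+u)-f(z)$, and fix $u$. With probability at least $1-2\delta$ over $y,z$, both $f(y+u)+f(z)$ and $f(y)+f(z+u)$ equal $f(y+z+u)$. In that case $\Delta_u(y)=\Delta_u(z)$. So $\Delta_u$ takes a unique value $h(u)$ with probability at least $1-2\delta$.

The graph of $h$ is the Borel set $\{(u,v):\Pr_z[\Delta_u(z)=v]>\frac12\}$. Hence $h$ is Borel.

For any $u,u'$, the three equalities

$$\Delta_u(z)=h(u),\qquad\Delta_{u'}(z+u)=h(u'),\qquad\Delta_{u+u'}(z)=h(u+u')$$

hold together with probability at least $1-6\delta>0$. The first two left sides add up to the third, so $h(u)+h(u')=h(u+u')$.

A Borel homomorphism $\mathbb T\to\mathbb T$ is continuous, and so is multiplication by an integer. Apply this to each coordinate of $h$. ∎

## 6. Complexity Results

### 6.1. Approximating the Attack Probability

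In the *gap problem* we are given a protocol $\mathcal P$ and rationals $a<b$ in binary. We must accept if $\mathrm{val}(\mathcal P)\ge b$ and reject if $\mathrm{val}(\mathcal P)\le a$.

**Theorem 6.1.** *The attack probability is computable to any given precision. The gap problem is NEXP-complete, and is hard already with two places. For protocols whose inputs are all at one place it is PSPACE-complete.*

*Proof.* By Lemma 4.3, $v_N$ is a rational number that can be computed by enumerating tables. Theorem 4.1 then gives computability.

For the gap problem, take the least integer $N>\max(2n,\,2^{6n^2}/(b-a))$. It has polynomially many bits, and by Theorem 4.1 it suffices to decide whether $v_N\ge b$. Guess a table, and simulate it on each of the exponentially many outcomes of the coins and phases. This is an NEXP algorithm.

Now suppose that all inputs are at one place. The views at that place form a tree of depth at most $n$, in which the parent of a view is obtained by removing its latest arrivals. Let $h=(V_0,\alpha_0,\dots,\alpha_{j-1},V_j)$ be a path from the empty view, where $\alpha_i$ is the tuple of plans chosen at $V_i$.

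Let $w(h,\alpha)$ be the probability that, with these plans and with $\alpha$ chosen at $V_j$, the run has exactly the views $V_0,\dots,V_j$ and creates $\mathit{Attack}$. It is computable in polynomial space by enumerating outcomes. Choices in different subtrees are independent, so $v_N=W(V_0)$, where

$$W(h)=\max_\alpha\Big(w(h,\alpha)+\sum_{V\text{ child of }V_j}W(h,\alpha,V)\Big).$$

Here plans and timestamps range over the values allowed in tables. They have polynomially many bits, and all probabilities have the number of outcomes as a common denominator. So the recursion runs in polynomial space.

For the lower bounds we use two known results. Every language in NEXP has a two-prover one-round proof system with a polynomial-time verifier, completeness at least $\frac23$ and soundness at most $\frac13$ [5, 11]. Every language in PSPACE has a one-prover system with polynomially many rounds and the same bounds [23]. On a given input, either verifier is a referee of polynomial size that uses only bits. Lemma 5.2 completes the reductions. ∎

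**Corollary 6.2.** *The attack probability remains computable to any precision for protocols with noisy replay rules. Moreover, each jitter may have any density on $(0,\infty)$ for which arbitrarily close $L^1$ approximations by rational step functions can be computed.*

*Proof.* Suppose that the delay of one rule, conditionally on the run up to its trigger, is changed by at most $\delta$ in total variation. Coupling the two delays shows that the success of every strategy changes by at most $\delta$. Also, multiplying all times by a positive integer does not change the attack probability.

First replace each density by a close step density. Rescale time so that the breakpoints are integers, and round the masses of the unit intervals to dyadic numbers. Each jitter is now $J+U$, where $U$ is uniform and the integer $J$ is determined by fresh coins. Split its rule into one rule for each value of $J$, guarded by these coins. All jitters are now uniform on $(0,1]$.

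Next rescale time by $2^k$, so that all jitters are uniform on $(0,2^k]$. Replace each replayed duration by its integer part. This changes the delay of the rule by at most $2^{-k}$ in total variation. The integer part has finitely many possible values. Each value, and the condition for the rule to apply, can be recognized by time constraints. Splitting the rules again gives a protocol as in Definition 3.1.

The total error can be made as small as desired, and Theorem 6.1 applies. ∎

### 6.2. Exact Thresholds

In the $N$-point model the attack probability can be compared exactly with a rational. In dense time it cannot.

**Theorem 6.3.** *Given a protocol $\mathcal P$ and a rational $\theta$, it is undecidable whether $\mathrm{val}(\mathcal P)>\theta$. This holds for two places and one challenge-response round.*

*Proof.* For finite graphs $E$ and $G$, let $t(E,G)$ be the probability that a random map from the vertices of $E$ to those of $G$ is a homomorphism. Hatami and Norine [13] proved the following undecidable: given graphs $E_i$ and integers $a_i$, does $\sum_ia_it(E_i,G)\ge0$ hold for every finite graph $G$?

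Call a symmetric Borel function $\kappa:[0,1)^2\to\{0,1\}$ a *kernel*, and define $t(E,\kappa)$ in the same way, using uniform points. Every finite graph gives a step kernel with the same densities. Conversely, the densities of every kernel are limits of those of finite graphs [18]. So the inequality holds for all graphs exactly when it holds for all kernels.

Adding isolated vertices, assume that all $E_i$ have vertex set $\{1,\dots,\ell\}$ with $\ell\ge2$. For a graph $A$ on this set, put $c(A)=\sum_{i:E_i\subseteq A}a_i$. Let $C$ be a power of two with $C\ge\sum_i|a_i|$.

The referee draws points $x_1,\dots,x_\ell$ and sends them to player 1, who answers with a graph $A$. It also chooses a pair $\{j,k\}$, each pair having probability at least some dyadic $q>0$. It sends $x_j,x_k$, in increasing order, to player 2, who answers with a bit. Put $\eta=q/2$.

- With probability $1-\eta$, the referee accepts if the bit correctly says whether $\{j,k\}$ is an edge of $A$.
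- With probability $\eta$, it accepts with probability $(C-c(A))/2C$.

A strategy of player 2 is a kernel $\kappa$. If player 1 departs from the graph that $\kappa$ induces on his points, he loses at least $(1-\eta)q\ge\eta$ in the first test and gains at most $\eta$ in the second. So the induced graph is a best answer, and the value is

$$1-\frac\eta2-\frac{\eta}{2C}\,\inf_\kappa\sum_ia_i\,t(E_i,\kappa).$$

This exceeds $\theta=1-\eta/2$ exactly when the inequality fails. Apply Lemma 5.2. ∎

### 6.3. Exact Replay

Let $\mathit{Halt}$ be the halting problem, coded as a set of positive integers.

**Theorem 6.4.** *Fix $\varepsilon\in(0,1)$. From a positive integer $a$ one can compute a protocol $\mathcal P_a$, with two places and exact replay rules, such that*

$$a\in\mathit{Halt}\ \Rightarrow\ \mathrm{val}(\mathcal P_a)=1,\qquad a\notin\mathit{Halt}\ \Rightarrow\ \mathrm{val}(\mathcal P_a)\le\varepsilon.$$

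*The number of challenge-response rounds depends only on $\varepsilon$. In particular, no algorithm approximates the attack probability of protocols with exact replay within a fixed error below $\frac12$.*

*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [19], there is an integer polynomial $Q$ such that $a\in\mathit{Halt}$ exactly when $Q(a,\cdot)$ has an integer zero. Introduce an unknown for each subterm. This gives a fixed system $\mathcal S$ in unknowns $c_1,\dots,c_m$, with equations of the forms

$$c_i+c_j=c_k\qquad\text{and}\qquad c_ic_j=c_k,$$

such that $a\in\mathit{Halt}$ exactly when $\mathcal S$ has an integer solution with $c_1=1$ and $c_2=a$. We include in $\mathcal S$ the equation $c_ic_1=c_i$ for every $i$. Consider the following additive game.

*Round 1.* The referee sends a uniform point $x$ to player 1, who answers with points $u_1,\dots,u_m$.

*Round 2.* The referee draws uniform points $y,z$ and forms the list

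$$(w_1,\dots,w_{m+3})=(z+u_1,\ \dots,\ z+u_m,\ y,\ z,\ y+z).$$

It sends $y,z$ to player 1, who answers with $A_1,\dots,A_{m+3}\in\mathbb T^m$. It chooses an index $s$, each with probability at least $q=1/(2m+6)$. It sends $w_s$ to player 2, who answers with $B\in\mathbb T^m$.

The referee accepts if all of the following hold.

1. $u_1=x$, $u_2=ax$, and $u_i+u_j=u_k$ for each equation $c_i+c_j=c_k$ of $\mathcal S$.
2. $A_{m+1}+A_{m+2}=A_{m+3}$.
3. $(A_j)_i=(A_{m+2})_i+u_k$ for each equation $c_ic_j=c_k$ of $\mathcal S$.
4. $B=A_s$.

The point $ax$ is computed by repeated addition.

*Completeness.* Given a solution $c$, the players answer $u_i=c_ix$, and give the value $(c_1w,\dots,c_mw)$ at each point $w$. Tests 1, 2 and 4 clearly pass. Test 3 passes because $c_i(z+u_j)=c_iz+c_ic_jx=c_iz+u_k$.

*Soundness.* Let $a\notin\mathit{Halt}$. Fix a strategy and an irrational $x$. This fixes $u_1,\dots,u_m$, and makes the answer of player 2 a Borel function $f:\mathbb T\to\mathbb T^m$ of the point he receives. We claim that the referee rejects with probability at least $q/6$. We may assume that test 1 passes.

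Let $\delta$ be the probability, over $y,z$, that the list $f(w_1),\dots,f(w_{m+3})$ would fail test 2 or test 3. For such $y,z$, player 1 either fails one of these tests or departs from this list at some index. So the referee rejects with probability at least $q\delta$, and it suffices to show $\delta\ge\frac16$.

Suppose that $\delta<\frac16$. By test 2, Lemma 5.3 applies to $f$ and gives integers $c_1,\dots,c_m$. Take a product equation of $\mathcal S$, with indices $i,j,k$. The $i$-th coordinate of $f(z+u_j)-f(z)$ equals $c_iu_j$ with probability at least $1-2\delta$. By test 3, it equals $u_k$ with probability at least $1-\delta$. These events intersect, so

$$c_iu_j=u_k.$$

Applying this to the equations $c_ic_1=c_i$ gives $u_i=c_ix$ for all $i$. Hence $(c_ic_j-c_k)x=0$ for each product equation. Test 1 gives $(c_i+c_j-c_k)x=0$ for each sum equation, as well as $(c_1-1)x=0$ and $(c_2-a)x=0$.

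Since $x$ is irrational, all these integer coefficients vanish. So $c$ solves $\mathcal S$ with $c_1=1$ and $c_2=a$, a contradiction. As $x$ is almost surely irrational, the value of the game is at most $1-q/6$.

*Amplification.* Play $R$ independent copies one after another, and accept if all of them accept. Completeness is unchanged. Conditionally on all randomness of the earlier copies, the players use a strategy for a single copy. So for $a\notin\mathit{Halt}$ the value is at most $(1-q/6)^R$. Since $m$ is fixed, this is at most $\varepsilon$ for some $R$ depending only on $\varepsilon$. Lemma 5.2 gives $\mathcal P_a$. ∎

Theorem 6.4 relies on infinite precision, and Corollary 6.2 shows that this is essential. The theorem is therefore a limit on models for automated analysis. Idealized arithmetic on time cannot be combined freely with continuous random delays and collusion, even for bounded protocols.

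## 7. Related and Future Work

The closest work is that of Kanovich et al. [15], from which we take the question, the timestamped facts, the relative constraints and the uniform jitter. Pavlovic and Meadows [21] derive guessing probabilities for the Hancke–Kuhn protocol. AlTurki et al. [2] use statistical model checking to estimate the success of specified guessing and timing attacks. The symbolic methods of Nigam, Talcott and Urquiza [20] and of Aparicio-Sánchez et al. [4] search for timed attacks without assigning them probabilities. We know of no earlier algorithm that approximates the optimum over all adaptive colluding intruders in dense time.

Bertrand et al. [7] give approximation schemes for classes of purely stochastic timed systems. Bouyer and Forejt [9] and Akshay et al. [1] prove quantitative reachability undecidable for stochastic timed games with full information. Their reductions simulate counter machines along runs of unbounded length. In Theorems 6.3 and 6.4 the runs are bounded, and the unbounded object is held in the strategy.

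Bernstein et al. [6] prove NEXP-completeness for finite decentralized control with a bounded horizon. Saldi, Yüksel and Linder [22] show that finite models approximate continuous team problems under regularity assumptions. Theorem 4.1 gives an explicit rate in a setting with equality tests and exactly shared observations.

Several ideas in our proofs are borrowed. Separating provers by the speed of light is due to Kent [16]. Checking one prover against another who receives a single query is due to Fortnow, Rompel and Sipser [12]. The subsampling in Lemma 4.2 is a standard device for graph densities [18]. Li [17] uses endomorphisms of abelian groups to prove network coding undecidable. Theorem 6.4 resembles the undecidability of approximating the value of entangled games [14]. Our players are classical and the proof is far simpler, because the referee handles exact real numbers.

Three questions remain open. The first is whether exact thresholds are decidable for a single intruder. The second is whether a single intruder's attack probability can be approximated in the presence of exact replay. The third is whether Theorem 6.4 survives when replay is exact but every acceptance test has a positive tolerance.
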